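# Ground-state energy and phases of a trapped Rashba condensate at strong spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading asymptotics of the mean-field ground-state energy of a two-dimensional, harmonically trapped spin-1/2 Bose gas with strong Rashba coupling $\lambda$. The result holds for $\lambda^{-2}\ln\lambda\lesssim gN\ll1$ and any fixed ratio $g_{\uparrow\downarrow}/g>0$. It is proved for the full Gross-Pitaevskii functional. There are three regimes, with boundaries at $gN\sim1/\lambda$ and, below that scale, at $g=g_{\uparrow\downarrow}$. Lattices with a fixed number of momentum peaks do not survive at strong coupling. For $g>g_{\uparrow\downarrow}$ and $gN$ well below $1/\lambda$, the condensate breaks parity maximally and fills half of the momentum ring with narrow petals.

---

Synthetic spin-orbit (SO) coupling [1] makes it possible to study bosons whose kinetic energy has many minima. For Rashba coupling the minima form a ring in momentum space. In a uniform gas, interactions select one point of the ring or two opposite points, giving plane-wave or stripe order [2]. A harmonic trap favors spreading over the ring and produces half-quantum vortices [3,4].

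The competition between these effects has been studied mainly by numerical and variational methods [4–8]. Hu, Ramachandhran, Pu and Liu [5] computed the phase diagram at $\lambda=20$ and found skyrmion lattices in the lowest manifold (LM) of trap levels. They also found that the symmetry classes are exchanged above an interaction $g_c\propto\lambda^{-2}$, so that the ground state for $g>g_{\uparrow\downarrow}$ becomes a parity eigenstate. For $g=g_{\uparrow\downarrow}$, Sinha, Nath and Santos [6] found a lattice with six momentum peaks, which in their diagram covers almost all of $0<gN\lesssim1$ at large $\lambda$. Chen, Rabinovic, Anderson and Santos [8] explained such lattices with a model on the ring. Its interaction kernel diverges for parallel and antiparallel momenta, and they regularized it by numerical matching.

In this Letter we show that these two divergences govern the strong-coupling limit. We find where each is cut off and prove matching upper and lower bounds on the energy.

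To state the results, set $\hbar=M=\omega_\perp=1$. Let $g$ and $g_{\uparrow\downarrow}$ be the intra- and inter-species couplings of $N$ atoms. Put $G=(N-1)g$, $\eta=g_{\uparrow\downarrow}/g>0$ and

$$
L=\ln\frac1G,\qquad \Lambda=\max\Big\{0,\ln\frac1{\lambda G}\Big\},\qquad m=\lambda\sqrt G,\qquad w=\max\{\sqrt G,1/m\}.
$$

We fix $\eta$ and assume throughout that

$$
0<G\le G_0(\eta),\qquad m^2\ge L, \tag{1}
$$

with $G_0$ sufficiently small. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\eta$.

Brackets $\langle\cdot\rangle$ denote angular averages. The distribution of momentum directions is $\nu(\theta)=2\pi\int|\hat\Psi(k,\theta)|^2k\,dk$, so $\langle\nu\rangle=1$. We write $\bar\nu(\theta)=\nu(\theta+\pi)$. Multiplying the $j$th harmonic of $\nu$ by $e^{-|j|t}$ gives $\nu_t$, the distribution smoothed over an angle $t$.

**Theorem.** For the functional (7) below, under assumption (1):

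**(i)** The ground-state energy per particle is

$$
E_0=\frac{G}{4\pi^2}\Big[(2+\eta)L-\max\{2,1+\eta\}\,\Lambda+O(\ln L)\Big]. \tag{2}
$$

**(ii)** Every ground state satisfies

$$
\langle|\nu_t-1|\rangle^2\lesssim\frac{\ln L}{\ln(t/w)},\qquad w<t\le1 . \tag{3}
$$

**(iii)** If $\lambda G<1$, every ground state satisfies $\langle|\nu+\bar\nu-2|\rangle^2\lesssim(\ln L)/\Lambda$. Moreover,

$$
\langle|\nu-1|\rangle^2\lesssim\frac{\ln L}{\Lambda}\qquad(\eta>1), \tag{4}
$$

$$
|(\Psi,\mathcal P\Psi)|^2\le\langle\sqrt{\nu\bar\nu}\rangle^2\lesssim\frac{\ln L}{\Lambda}\qquad(\eta<1), \tag{5}
$$

where $\mathcal P\Psi(\mathbf r)=\sigma_z\Psi(-\mathbf r)$ is parity.

**(iv)** If $\lambda G\ge1$, every normalized eigenstate of the total angular momentum $J_z$ has energy at least

$$
E_0+\frac{G}{4\pi^2}\Big[(1+\eta)\min\{\ln(\lambda G),L/2\}-O(\ln L)\Big]. \tag{6}
$$

The relative error in (2) is $O(\ln L/L)$, uniformly in $\lambda$. Table I gives the resulting phase diagram.

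**Table I.** The limit $\lambda\to\infty$ with $G=\lambda^{-\kappa}$.

| Region | $\lim 4\pi^2E_0/(G\ln\lambda)$ | Every ground state | Trial state attaining (2) |
|---|---|---|---|
| $1<\kappa<2$, $\eta>1$ | $1+\eta+\kappa$ | fills the ring uniformly | giant half-quantum vortex |
| $1<\kappa<2$, $\eta<1$ | $2+\eta\kappa$ | fills half the ring and breaks parity | odd number of petals |
| $0<\kappa<1$ | $(2+\eta)\kappa$ | breaks axial symmetry | random superposition of vortices |

*Model and ring states.* – For a normalized spinor $\Psi$, the Gross-Pitaevskii energy is $E=K+GU$, where

$$
\begin{aligned}
K&=\int\Psi^\dagger\Big[\frac{p^2+r^2}{2}+\lambda(p_y\sigma_x-p_x\sigma_y)+\frac{\lambda^2-1}{2}\Big]\Psi\,d^2r,\\
U&=\frac12\int\big(|\Psi_\uparrow|^4+|\Psi_\downarrow|^4+2\eta|\Psi_\uparrow\Psi_\downarrow|^2\big)\,d^2r .
\end{aligned} \tag{7}
$$

This is the model of Ref. [5], shifted by a constant. Minimizers exist because the oscillator form domain embeds compactly in $L^2\cap L^4$.

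We use the unitary Fourier transform and write $s=k-\lambda$. The lower Rashba branch has spinor $\chi(\theta)=(1,ie^{i\theta})^T/\sqrt2$. With $\Pi=1-\chi\chi^\dagger$,

$$
K=\int\Big[\tfrac12|\nabla_k\hat\Psi|^2+\tfrac12(s^2-1)|\hat\Psi|^2+2\lambda k|\Pi\hat\Psi|^2\Big]d^2k . \tag{8}
$$

Let $\phi_0(s)=\pi^{-1/4}e^{-s^2/2}$. Let $\phi\ge0$ be $\phi_0$ cut off smoothly between $|s|=L/2$ and $|s|=L$, then normalized. The cutoff causes errors $e^{-cL^2}\ll G$. Following Refs. [3,6,8], we represent the LM by *ring states*

$$
\hat\Psi_f=(2\pi k)^{-1/2}\phi(s)f(\theta)\chi(\theta),\qquad\langle|f|^2\rangle=1 .
$$

Substitution in (8) gives

$$
K[\Psi_f]\lesssim G+\lambda^{-2}\langle|f'|^2\rangle . \tag{9}
$$

Call $\Psi$ *low-lying* if $E[\Psi]\le(2+\eta)GL$. Our lower bounds need proof only for such states. Define $\|\Phi\|_*^2=\int(1+s^2)|\hat\Phi|^2d^2k$.

**Lemma 1.** A low-lying state has $K\ge-O(G)$ and $\|\Psi\|_4^4\lesssim U\lesssim L$. There is a ring state with

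$$
\langle|f'|^2\rangle\lesssim m^2L,\qquad\|\Psi-\Psi_f\|_*^2\lesssim GL . \tag{10}
$$

If $\Psi$ is a $J_z$ eigenstate, then $f\propto e^{ij\theta}$ for an integer $j$.

*Proof.* Take smooth nonnegative functions of $s/\lambda$ with $\zeta_1^2+\zeta_2^2=1$, where $\zeta_1=1$ for $|s|\le\lambda/4$ and $\zeta_1=0$ for $|s|\ge\lambda/2$. The values of (8) on $\zeta_1\hat\Psi$ and $\zeta_2\hat\Psi$ sum to $K+O(\lambda^{-2})$.

Write $\zeta_1\hat\Psi=(2\pi k)^{-1/2}u(s,\theta)$ and $a(\theta)=\int\phi_0u\,ds$. The radial operator acting on $u$ is $(-\partial_s^2+s^2-1)/2-1/(8k^2)$. Its oscillator part annihilates $\phi_0$ and dominates $(1+s^2)/4$ on the orthogonal complement. Hence, for a suitable constant $C$,

$$
K+C\lambda^{-2}\gtrsim\int(1+s^2)|\zeta_2\hat\Psi|^2d^2k+\Big\langle\int(1+s^2)|u-\phi_0a|^2ds+\frac{|a'|^2}{\lambda^2}+\lambda^2|\Pi a|^2\Big\rangle .
$$

Since $\lambda^{-2}\le G$, the bounds on $K$ and $U$ follow, and the right side is $O(GL)$. Normalizing $f=\chi^\dagger a$ gives (10). Each step of the construction commutes with $J_z$. ∎

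*Interaction on the ring.* – Define the pair amplitude

$$
B[\Phi,\Phi'](\mathbf q)=\frac1{2\pi}\int\hat\Phi(\mathbf k)\,\hat\Phi'(\mathbf q-\mathbf k)^T\,d^2k ,
$$

and the matrix norm $|X|_\eta^2=\frac12(|X_{11}|^2+|X_{22}|^2+\eta|X_{12}|^2+\eta|X_{21}|^2)$. Plancherel's theorem gives $U=\int|B[\Psi,\Psi]|_\eta^2\,d^2q$, so restricting $\mathbf q$ gives a lower bound. We abbreviate $F=B[\Psi_f,\Psi_f]$.

The following change of variables is classical in Fourier restriction theory [9]. For $0<q<2\lambda$, write $\mathbf q=\lambda(\mathbf e_{\theta_1}+\mathbf e_{\theta_2})$. Let $\alpha\in(0,\pi)$ be the angle between these unit vectors, and let $\beta=\pi-\alpha$. The parametrization is two-to-one, and

$$
d^2q=\lambda^2\sin\alpha\,d\theta_1d\theta_2,\qquad q\asymp\lambda\beta,\qquad2\lambda-q\asymp\lambda\alpha^2 .
$$

For a general pair $\mathbf k+\mathbf k'=\mathbf q$, with directions $\theta,\theta'$ and opening angle $\gamma$,

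$$
4kk'\sin^2\frac\gamma2=(k+k')^2-q^2,\qquad4kk'\cos^2\frac\gamma2=q^2-(k-k')^2 . \tag{11}
$$

At fixed $\mathbf q$ we have $d^2k=dk\,dk'/\sin\gamma$ on each of two mirror-image branches.

Suppose that $|k-\lambda|,|k'-\lambda|\le R$ and that $\epsilon_R=R/(\lambda\alpha^2)+R/(\lambda\beta)$ is small. Then

$$
\sin\gamma=[1+O(\epsilon_R)]\sin\alpha,\qquad\{\theta,\theta'\}=\{\theta_1,\theta_2\}+O\Big(\frac R{\lambda\sin\alpha}\Big). \tag{12}
$$

The first relation follows from (11). For the second, differentiate $\mathbf k+\mathbf k'=\mathbf q$ and project on $\mathbf k'$, which gives $k\sin\gamma\,|d\theta|\le|dk|+|dk'|$. The same holds for $\theta'$.

The energy will come from the region

$$
\Omega=\{\alpha\ge\delta_1,\ \beta\ge\delta_2\},\qquad\delta_1=L^{10}\max\{\sqrt G,\lambda^{-1/2}\},\qquad\delta_2=L^{10}\sqrt G .
$$

Note that $\delta_1/\delta_2=e^{\Lambda/2}$. The two cutoffs merge at $G=1/\lambda$, which is the origin of the new boundary.

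Let $\mathcal M$ be the Hardy-Littlewood maximal operator on the circle, which is bounded on $L^2$ and $L^4$ [10]. Put $Z=|f|+(mL)^{-1}\mathcal M(f')$. Subscripts 1 and 2 on $f,\chi,Z$ denote values at $\theta_1$ and $\theta_2$.

**Lemma 2.** On $\Omega$,

$$
F=\frac{f_1f_2(\chi_1\chi_2^T+\chi_2\chi_1^T)+O(L^{-8}Z_1Z_2)}{2\pi^{3/2}\lambda\sin\alpha}. \tag{13}
$$

*Proof.* Apply (12) with $R=L$. Then $\epsilon_R\lesssim L^{-9}$, and the directions move by $|h|\lesssim L^{-9}/m$. Thus $\chi$ changes by $O(L^{-9})$, and

$$
|f(\theta+h)-f(\theta)|\le2|h|\,\mathcal M(f')(\theta)\lesssim L^{-8}Z(\theta).
$$

The remaining radial integrals give $(\int\phi)^2=2\sqrt\pi+O(G)$. ∎

We have $|\chi_1\chi_2^T+\chi_2\chi_1^T|_\eta^2=1+\eta\cos^2(\alpha/2)$. The main term of (13) therefore contributes $\mathcal R[|f|^2]$ to $U$, where

$$
\begin{aligned}
\mathcal R[I]&=\frac1{8\pi^3}\iint_\Omega I(\theta_1)I(\theta_2)V(\alpha)\,d\theta_1d\theta_2,\\
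V(\alpha)&=\frac{1+\eta\cos^2(\alpha/2)}{\sin\alpha}=\frac{1+\eta}\alpha+\frac1\beta+O(1).
\end{aligned} \tag{14}
$$

For $\eta=1$ this is the density-density kernel of Ref. [8].

Outside $\Omega$ a bound will suffice. Suppose $|\hat\Phi|,|\hat\Phi'|\lesssim\lambda^{-1/2}e^{-s^2/4}1_{|s|\le L}$. Using (11) with $y=k+k'-2\lambda$ and $z=k-k'$, we obtain

$$
|\hat\Phi|*|\hat\Phi'|\lesssim\lambda^{1/2}\int\frac{e^{-y^2/8}\,dy}{\sqrt{2\lambda+y-q}}\int\frac{e^{-z^2/8}\,dz}{\sqrt{q^2-z^2}}\lesssim\bar F(q):=\frac{\lambda^{1/2}e^{-(q-2\lambda)_+}}{(1+q)\sqrt{1+|2\lambda-q|}} . \tag{15}
$$

The integrals run over positive radicands. The integral of $\bar F^2$ is $O(1)$ on each dyadic range of $q\le\lambda$ or of $2\lambda-q\le\lambda$. It is also $O(1)$ on $q\ge2\lambda-1$. Define the core

$$
\Omega_0=\{q\le m\}\cup\{q\ge2\lambda-\max(1,\lambda G)\}.
$$

Only $O(\ln L)$ dyadic ranges lie outside $\Omega\cup\Omega_0$, so $\bar F^2$ integrates to $O(\ln L)$ there.

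*Trial states in the LM.* – Three states prove the upper bound in (2). Each has $\langle|f'|^2\rangle\lesssim m^2$, and hence $K\lesssim G$ by (9).

The first two are used for $\lambda G\le1$. They have $Z\lesssim1$, so (13)–(15) give

$$
U=\mathcal R[|f|^2]+\int_{q\le m}|F|_\eta^2\,d^2q+O(\ln L). \tag{16}
$$

(a) *Vortex.* Take $f=e^{ij\theta}$ with $j=\lceil m\rceil$. The entries of $F$ have angular momenta $2j$, $2j+1$ and $2j+2$, so $|F|\lesssim q|\nabla F|/m$. Applying (15) to $\nabla\hat\Psi_f$ and $\hat\Psi_f$ gives $|\nabla F|\lesssim\bar F$. The integral in (16) is therefore $O(1)$, and

$$
2\pi^2U=(1+\eta)\ln\frac1{\delta_1}+\ln\frac1{\delta_2}+O(\ln L)=\frac{(2+\eta)L-(1+\eta)\Lambda}2+O(\ln L). \tag{17}
$$

(b) *Petals.* Choose an odd integer $n\asymp m/\sqrt L$, which is possible by (1). Let $b$ be a $2\pi$-periodic trapezoid, supported in $[1/L,\pi-1/L]$ and constant on $[2/L,\pi-2/L]$, with $\langle b^2\rangle=1$. Take $f(\theta)=b(n\theta)$. Then $\langle|f'|^2\rangle\lesssim n^2L$ and $|f'|\lesssim nL$.

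Because $n$ is odd, no two occupied directions are within $2/(nL)$ of being opposite. By (11), $F$ vanishes unless $q\gtrsim\lambda/(nL)\gtrsim m/\sqrt L$. The integral in (16) is thus $O(\ln L)$.

The correlation $\Gamma(\alpha)=\langle f(\theta)^2f(\theta+\alpha)^2\rangle$ has period $2\pi/n$ and mean 1, and $0\le\Gamma\le2+O(1/L)$. In $2\pi^2\mathcal R=\int_{\delta_1}^{\pi-\delta_2}\Gamma V\,d\alpha$, the range $\alpha,\beta\ge1/n$ contributes at most $(2+\eta)\ln n+O(1)$, by integration by parts. The range $\beta<1/n$ contributes $O(\ln L)$, since $\Gamma=0$ for $\beta<2/(nL)$. The range $\alpha<1/n$ contributes at most $(1+\eta)\Lambda+O(1)$, since $1/(n\delta_1)\le e^{\Lambda/2}$. Using $\ln n=L/2-\Lambda+O(\ln L)$, we find

$$
2\pi^2U\le\frac{(2+\eta)L-2\Lambda}2+O(\ln L). \tag{18}
$$

(c) *Random waves.* For $\lambda G\ge1$, take $f=n^{-1/2}\sum_{j=1}^n\xi_je^{ij\theta}$, where $n=\lceil m\rceil$ and the $\xi_j$ are independent uniform phases. Then

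$$
\mathbb E|f_1f_2|^2\le1+\Big|\frac1n\sum_je^{ij\alpha}\Big|^2\le1+O\big((n\alpha)^{-2}\big).
$$

The law of $f$ is rotation invariant, so the $L^4$ bound on $\mathcal M$ gives $\mathbb EZ(\theta)^4\lesssim1$. Since $n\delta_1\ge1$ and $n^2\ge L$, Lemma 2 yields

$$
2\pi^2\,\mathbb E\int_\Omega|F|_\eta^2\,d^2q\le(2+\eta)L/2+O(1).
$$

Let $B_{jl}$ be the pair amplitude of the ring states $e^{ij\theta}$ and $e^{il\theta}$. The products $\xi_j\xi_l$ with $j\le l$ are orthonormal, so

$$
\mathbb E|F|^2\lesssim n^{-2}\sum_{j,l}|B_{jl}|^2\lesssim\bar F^2 .
$$

This bounds the contribution from outside $\Omega\cup\Omega_0$ by $O(\ln L)$.

In the core we need a better estimate. Write $B_{jl}=\int e^{il\theta'}h_j(\theta')\,d\theta'$, where

$$
|h_j(\theta')|\lesssim H(\theta'):=\int\phi(k'-\lambda)\,\phi(|\mathbf q-k'\mathbf e_{\theta'}|-\lambda)\,dk' .
$$

Here $H\lesssim1$, and $\int H\,d\theta'\lesssim\bar F$ by (15). Bessel's inequality gives $\sum_l|B_{jl}|^2\lesssim\bar F$, so $\mathbb E|F|^2\lesssim\bar F/n$. Direct integration gives $\int_{\Omega_0}\bar F\,d^2q\lesssim m$, so the core contributes $O(1)$.

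Some choice of phases therefore has $2\pi^2U\le(2+\eta)L/2+O(\ln L)$. With (17) and (18), this proves the upper bound in (2). In particular, ground states are low-lying.

*Lower bound beyond the LM.* – Let $\Psi$ be any low-lying state, with $f$ as in Lemma 1. The $L^2$ distance between $\Psi$ and $\Psi_f$ does not control the difference of their interaction energies uniformly in $\lambda$. We therefore compare their pair amplitudes only on

$$
\Omega_*=\{\alpha\ge\delta_*,\ \beta\ge\delta_2\}\supset\Omega,\qquad\delta_*=L^{10}\max\{G^{3/4},\lambda^{-1/2}\}.
$$

**Lemma 3.** $U[\Psi]\ge\int_{\Omega_*}|F|_\eta^2\,d^2q-O(1)$.

*Proof.* Set $R=L\max\{1,\lambda G^{3/2}\}$. Write $\Psi=\Psi_f+\Phi_{\rm in}+\Phi_{\rm out}$, with $\hat\Phi_{\rm in}$ supported in $|s|\le R$ and $\hat\Phi_{\rm out}$ in $|s|>R$. The Hausdorff-Young and Hölder inequalities give

$$
\|\Phi_{\rm out}\|_4^4\lesssim\|\Phi_{\rm out}\|_*^4\int_{|s|>R}s^{-4}\,d^2k\lesssim(GL)^2\frac\lambda R\le G^{1/2}L^2 .
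$$

Since $\|\Psi\|_4^4\lesssim L$, removing $\Phi_{\rm out}$ changes $B[\Psi,\Psi]$ by $O(G^{1/8}L)$ in $L^2$.

Now let $\Phi,\Phi'$ have momenta in $|s|\le R$. On $\Omega_*$ we have $\epsilon_R\lesssim L^{-9}$, so $\sin\gamma\gtrsim G^{3/4}$. Write $B[\Phi,\Phi']$ as an integral over $k,k'$ and apply Minkowski's inequality. At fixed $k,k'$, use $d^2q=kk'\sin\gamma\,d\theta\,d\theta'$. With $\rho_\Phi(k)^2=\int|\hat\Phi|^2k\,d\theta$, this gives

$$
\|B[\Phi,\Phi']\|_{L^2(\Omega_*)}\lesssim G^{-3/8}\int\rho_\Phi\,dk\int\rho_{\Phi'}\,dk'\lesssim G^{-3/8}\|\Phi\|_*\|\Phi'\|_* .
$$

By (10), removing $\Phi_{\rm in}$ also changes the amplitude by $O(G^{1/8}L)$ in $L^2(\Omega_*)$. Squaring and using $U\lesssim L$ proves the claim. ∎

To control the error in (13), we must discard directions where $Z$ is large. Divide the circle into equal arcs of length $\asymp w$. Call an arc *bad* if the mean of $Z^2$ on it exceeds $L^5$, and *good* otherwise. Let $I=|f|^2$ on good arcs and $I=0$ on bad arcs.

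**Lemma 4.** $\langle|f|^2-I\rangle\lesssim1/L$.

*Proof.* We show that atoms with bad directions occupy a small area in real space. By (10), $\langle Z^2\rangle\lesssim1$, so there are $O(L^{-5}/w)$ bad arcs.

We use the joint measurement of Arthurs and Kelly [11]. Add an auxiliary particle in the state $\propto e^{-\lambda r'^2/2}$. The components of $\mathbf X=\mathbf r+\mathbf r'$ and $\mathbf P=\mathbf p-\mathbf p'$ commute, so they have a joint probability distribution in the product state with $\Psi_f$. Its marginals are $|\Psi_f|^2$ and $|\hat\Psi_f|^2$, convolved with Gaussians of widths $\lambda^{-1/2}$ and $\lambda^{1/2}$.

Let $A$ be the event that $|\mathbf P|\ge\lambda/2$ and $\mathbf P$ points within $O(w)$ of a bad arc. Since $w\ge\lambda^{-1/2}$, we have $\Pr(A)\gtrsim\langle|f|^2-I\rangle$. Expanding $\mathbf X\times\mathbf P$ and using (10) gives

$$
\mathbb E|\mathbf X|^2\lesssim1,\qquad\mathbb E|\mathbf X\times\mathbf P|^2\lesssim m^2L+\lambda\lesssim L\lambda^2w^2 .
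$$

Except with probability $O(1/L)$, therefore, $|\mathbf X|\le L$ and $|\mathbf X\times\mathbf P|\le L\lambda w$.

On $A$, these inequalities place $\mathbf X$ in a union $\Sigma$ of rectangles of size $2L\times O(Lw)$, one for each bad arc. Its area is $O(L^{-3})$. Every translate $\Sigma'$ of $\Sigma$ satisfies

$$
\int_{\Sigma'}|\Psi_f|^2\lesssim|\Sigma|^{1/2}\|\Psi\|_4^2+\|\Psi-\Psi_f\|_2^2\lesssim1/L .
$$

Hence $\Pr(\mathbf X\in\Sigma)\lesssim1/L$, and so $\Pr(A)\lesssim1/L$. ∎

If $\lambda G\le1$, then $w=1/m$. On a good arc, $|f|$ is at most its mean plus $\int|f'|$, which gives $I\lesssim L^7$. If $\lambda G\ge1$, then $w\le\delta_1=\delta_2$, and $Z^21_{\rm good}$ has mean $O(L^5)$ on every arc longer than $w$. In either case,

$$
\begin{gathered}
\iint_{\Omega\cap({\rm good}\times{\rm good})}\frac{|f_1f_2|Z_1Z_2}{\sin\alpha}\,d\theta_1d\theta_2\lesssim L^8,\\
\iint_{\alpha<\delta_1}I(\theta_1)I(\theta_2)\lesssim L^7\delta_1,\qquad\iint_{\beta<\delta_2}I(\theta_1)I(\theta_2)\lesssim L^7\delta_2 .
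\end{gathered} \tag{19}
$$

The first bound follows by summing over $O(L)$ dyadic ranges of $\sin\alpha$. In the first case use $2Z_1Z_2\le Z_1^2+Z_2^2$, and in the second use $|f|\le Z$.

Restrict the integral in Lemma 3 to good pairs in $\Omega$ and insert (13). The inequality $|x+y|^2\ge|x|^2-2|x||y|$ and (19) then give

$$
U[\Psi]\ge\mathcal R[I]-O(1). \tag{20}
$$

It remains to bound $\mathcal R$. For $0<t\le1$ and $0\le\alpha\le\pi$, the positive Poisson kernel obeys

$$
p_t(\alpha)=\sum_je^{-|j|t+ij\alpha}=\frac{2t}{t^2+\alpha^2}+O(t).
$$

Thus $\int_\tau^1p_t\,dt/t\le\min\{\pi/\alpha,2/\tau\}+O(1)$, and so

$$
\frac{1_{\alpha\ge\delta}}\alpha\ge\frac1\pi\int_\tau^1p_t(\alpha)\frac{dt}t-\frac{1_{\alpha<\delta}}\tau-O(1).
$$

Apply this to both singular terms of (14), with $\tau_i=L^7\delta_i$. By (19), the subtracted terms cost $O(1)$.

Let $I_j=\langle Ie^{-ij\theta}\rangle$, and let $S_e(t)$ and $S_o(t)$ be the sums of $e^{-|j|t}|I_j|^2$ over even and odd $j$. We obtain

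$$
2\pi^2U\ge(1+\eta)\int_{\tau_1}^1(S_e+S_o)\frac{dt}t+\int_{\tau_2}^1(S_e-S_o)\frac{dt}t-O(1). \tag{21}
$$

Positivity of $I$ and $p_t$ implies $S_e\ge S_o$. Lemma 4 gives $I_0=1-O(1/L)$.

Split both integrals at $\tau=\max\{\tau_1,L^{-23}/m\}$, and put $\ell=\ln(\tau/\tau_1)$. The definitions give

$$
\begin{gathered}
\ell=(\Lambda/2-40\ln L)_+,\qquad\ln(\tau/\tau_2)\ge2\ell,\\
\ln(1/\tau)=\ln(1/w)+O(\ln L),\qquad\ln(1/w)=L/2-\Lambda .
\end{gathered} \tag{22}
$$

If $\ell>0$, we claim that $S_{e,o}(t)=S_{e,o}(0)+O(1/L)$ for $t\le\tau$. In this case $\lambda G<1$, so $I\lesssim L^7$. The total variation of $I$, including its jumps, is $O(mL^7)$. Hence

$$
\sum_j|I_j|^2|e^{ijh}-1|^2=\langle|I(\cdot+h)-I|^2\rangle\lesssim L^{14}m|h| .
$$

Averaging over $|h|\le2/(L^{15}m)$ shows that the harmonics with $|j|>L^{15}m$ have total weight $O(1/L)$. The others have $|j|t\le L^{-8}$ and total weight at most $\langle I^2\rangle\lesssim L^7$. This proves the claim.

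Discarding the nonnegative part of the second integral below $\tau e^{-2\ell}$, we reduce (21) to

$$
2\pi^2U\ge\int_\tau^1\big[(2+\eta)S_e+\eta S_o\big]\frac{dt}t+\ell\big[(3+\eta)S_e(0)+(\eta-1)S_o(0)\big]-O(1).
$$

Set $D(t)=\sum_{j\ne0}e^{-|j|t}|I_j|^2$ and $Y=S_e(0)-I_0^2\ge0$. The first bracket is at least $(2+\eta)I_0^2+\eta D(t)$. The second equals $\min\{3+\eta,2+2\eta\}I_0^2+\Delta$, where

$$
\Delta=\begin{cases}(3+\eta)Y+(\eta-1)S_o(0),&\eta\ge1,\\[2pt](2+2\eta)Y+(1-\eta)\langle I(\theta)I(\theta+\pi)\rangle,&\eta\le1.\end{cases} \tag{23}
$$

Using (22) and $K\ge-O(G)$, we arrive at

$$
\frac{2\pi^2E[\Psi]}G\ge\frac{(2+\eta)L-\max\{2,1+\eta\}\Lambda}2+\eta\int_\tau^1D(t)\frac{dt}t+\ell\Delta-O(\ln L). \tag{24}
$$

Both $D$ and $\Delta$ are nonnegative, so (i) is proved.

*Symmetry of the ground states.* – Comparing (24) with the upper bound shows that every ground state obeys

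$$
\int_\tau^1D(t)\frac{dt}t\lesssim\ln L,\qquad\ell\Delta\lesssim\ln L . \tag{25}
$$

Lemmas 1 and 4 also give $\langle|\sqrt\nu-\sqrt I|^2\rangle\le\langle|\nu-I|\rangle\lesssim1/L$.

Since $D$ decreases, (25) implies $D(t)\ln(t/\tau)\lesssim\ln L$. Also, $\langle|\nu_t-1|\rangle\lesssim D(t)^{1/2}+1/L$. By (22), this proves (3) when $\ln(t/w)$ exceeds a large multiple of $\ln L$. Otherwise (3) is trivial. This proves (ii).

For (iii) we may likewise assume $\Lambda\ge160\ln L$. Then $\ell\ge\Lambda/4$ and $\Delta\lesssim(\ln L)/\Lambda$. The term $Y$ in (23) controls $\nu+\bar\nu-2$. For $\eta>1$, $\Delta$ controls all nonconstant harmonics of $I$, which gives (4). For $\eta<1$, it controls $\langle I(\theta)I(\theta+\pi)\rangle$. Since $\mathcal P$ reverses momenta, the Cauchy-Schwarz inequality gives (5).

For (iv), Lemma 1 gives $f\propto e^{ij\theta}$ with $|j|\lesssim m\sqrt L$, so $Z\lesssim1$. In this case Lemma 2 extends to all of $\Omega_*$. On $\Omega_*\setminus\Omega$, Eq. (12) still controls the Jacobian and the spinors to $O(L^{-9})$. The product $f(\theta)f(\theta')$ depends only on the bisector of the two momenta. That bisector deviates from $\mathbf q$ by

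$$
\arctan\Big(\frac{|k-k'|}{k+k'}\tan\frac\gamma2\Big)=O(L/\lambda),
$$

so the product changes by only $O(L^2\sqrt G)$. Lemma 3 now gives

$$
2\pi^2U\ge(1+\eta)\ln\frac1{\delta_*}+\ln\frac1{\delta_2}-O(1).
$$

Inserting $2\ln(1/\delta_*)=L+\min\{\ln(\lambda G),L/2\}-20\ln L$ and comparing with (2) yields (6). The theorem is proved. ∎

Consider the consequences for $G=\lambda^{-\kappa}$ with $0<\kappa<2$ and $\lambda\to\infty$. By (3), every fixed nonconstant harmonic of $\nu$ tends to zero. This excludes plane waves, stripes, and the three- and six-peak lattices of Refs. [5,6,8]. For $\kappa<1$, Eq. (6) also excludes every axially symmetric vortex.

For $\kappa>1$ and $g>g_{\uparrow\downarrow}$, the expectation of parity tends to zero. The parity-symmetric phases IA′ and IB of Ref. [5] therefore do not extend to this region.

In that region, (iii) shows that $\nu$ is close in mean to a function equal to 2 on half of the ring and 0 on the antipodal set. By (3), this pattern averages out over angles $m^{-1+\varepsilon}$ for every fixed $0<\varepsilon<1$. By (10), $\langle|\nu(\cdot+h)-\nu|\rangle\lesssim m\sqrt L\,|h|+\sqrt{GL}$, so rotations through $m^{-1-\varepsilon}$ leave it asymptotically unchanged. In this sense the ground state consists of petals of angular width $(\lambda\sqrt G)^{-1+o(1)}$. Odd-petal patterns in real space have been reported for toroidal traps [12]. The present petals lie in momentum space, in a harmonic trap.

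*Experimental relevance.* – Time-of-flight imaging measures $\nu$. For $\lambda G\ll1$, the overlap $\langle\sqrt{\nu\bar\nu}\rangle$ in a single resolved image distinguishes the two phases. In the limit of Table I it tends to 1 for $g<g_{\uparrow\downarrow}$ and to 0 for $g>g_{\uparrow\downarrow}$.

Our error bounds decay only logarithmically, and we have not optimized their constants. The theorem thus does not contradict the numerical results at $\lambda=15$–$20$. It shows that the few-peak lattices found there are features of finite $\lambda$. All our statements concern mean-field theory.

*Conclusion.* – We have obtained the leading ground-state energy of the trapped Rashba condensate throughout $\lambda^{-2}\ln\lambda\lesssim gN\ll1$. Its coefficient has a kink at $gN\sim1/\lambda$. Below that scale, the sign of $g-g_{\uparrow\downarrow}$ decides between a uniformly filled ring and parity-breaking petals. Above it, this distinction disappears from the leading energy and axial symmetry is lost.

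Finer properties depend on the remainder in (2) and are not determined here. They include the exact arrangement of the petals, the fate of parity-time-reversal symmetry, and whether the minimizer for $\lambda gN\gg1$ is ordered or irregular.
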